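\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\diag}{diag}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\fa}{\mathfrak a}

\title{Deformations of half-canonical Gorenstein curves\\ from flips of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ablett and Coughlan \cite{AC} studied ten families of Gorenstein curves in $\PP^5$, covering the eight Betti tables of Schenck, Stillman and Yuan \cite{SSY} that no nonsingular Calabi--Yau threefold realises. They proved that each family has a subfamily which deforms to curves with the Betti table of such a threefold. We give a short proof that uses no computer algebra. Each family contains linear sections of the Stanley--Reisner scheme of a $3$-sphere with eight vertices. In nine cases the deformation turns one or two quadratic monomials into binomials, and a single degree count proves flatness. The tenth case needs one $5\times5$ matrix.
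\end{abstract}

\section{Introduction}

\subsection*{Gorenstein rings of small codimension}
We work over $\CC$, and call a subscheme of projective space Gorenstein if its homogeneous coordinate ring is Gorenstein. In codimension three these schemes are described by the Buchsbaum--Eisenbud theorem \cite{BE}, of which we use the following half. The $2k\times2k$ Pfaffians of a homogeneous skew-symmetric matrix of size $2k+1$, with entries of positive degree, generate an ideal of height at most three. If the height is three, then the quotient is Gorenstein and the matrix is the middle map of its minimal resolution.

Codimension four is known mainly through examples. The case of regularity four includes Calabi--Yau threefolds in $\PP^7$ and their half-canonical curve sections in $\PP^5$.

\subsection*{The sixteen Betti tables}
By \cite[Theorem 2.2]{SSY} and Artinian reduction, a standard graded Gorenstein ring of embedding codimension four and regularity four has Betti table
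\[
\begin{array}{c|ccccc}
 &0&1&2&3&4\\ \hline
0&1&-&-&-&-\\
1&-&p&q&r&-\\
2&-&16-4p+q&30-6p+2r&16-4p+q&-\\
3&-&r&q&p&-\\
4&-&-&-&-&1
\end{array}
\]
for one of sixteen triples $[pqr]$:
\begin{align*}
\text{CGKK tables:}&\quad [683],\ [550],\ [400],\ [300],\ [320],\ [200],\ [100],\ [000];\\
\text{SSY tables:}&\quad [210],\ [310],\ [430],\ [420],\ [331],\ [441],\ [551],\ [562].
\end{align*}
The $h$-vector is $(1,4,10-p,4,1)$. Thus in a given dimension the Hilbert function depends only on $p$, and the degree is $20-p$.

The CGKK tables are those of the nonsingular threefolds of Coughlan, Go\l{}\c{e}biowski, Kapustka and Kapustka \cite{CGKK}. Curves with SSY tables were constructed in \cite{SSY}, \cite{Ab} and \cite{KKRSSY}. Ablett and Coughlan \cite{AC} consider the ten families in Table \ref{tab:families}, and we keep their names.

\begin{table}[ht]
\centering
\begin{tabular}{|c|l|c|}
\hline
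Degree & Families & CGKK table reached\\ \hline
15 & [551]a, [562]a, [562]b & [550]\\
16 & [420]a, [430]a, [441a]a, [441b]a & [400]\\
17 & [310]a, [331]a & [300]\\
18 & [210]a & [200]\\ \hline
\end{tabular}
\caption{The ten families, by degree.}\label{tab:families}
\end{table}

\subsection*{The main result}
Each family is specified by a shape of equations, recalled in Sections \ref{sec15}--\ref{sec18}. It consists of the curves that have equations of this shape and the Betti table in its name. As in \cite{AC}, a subfamily is obtained by specialising the forms and matrix entries involved, possibly to zero (compare [441a]aii and [331]aii there). We prove the main theorem of \cite{AC} in the following form.

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item[\normalfont(i)] The ten families of Table \ref{tab:families} are nonempty. In particular, every SSY table is the Betti table of a family of curves.
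\item[\normalfont(ii)] Each of the ten has a subfamily of stable curves, all of which deform flatly in $\PP^5$ to curves with the CGKK table shown.
\end{enumerate}
\end{theorem}

The proof in \cite{AC} constructs a separate deformation for each family, using Pfaffians, Cramer's rule or rolling factors, and checks dimensions and Betti tables with Magma. Some of the degree 15 deformations there are due to Stevens. That paper also obtains refinements beyond the theorem: larger subfamilies, incidences between them, and an identification of the general fibres with the constructions of \cite{CGKK}. We do not reprove these refinements, and our general fibres are reducible.

\subsection*{Lifting to threefolds}
We construct all ten deformations for threefolds in $\PP^7$ and cut down to curves at the end. The same changes of Betti table therefore occur in dimensions two and three.

\subsection*{Method of proof}
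We specialise each family until its equations are squarefree monomials in eight linear forms. These monomials define a triangulated $3$-sphere, so the ring is Gorenstein, and the graph formed by the quadratic monomials determines the Betti table. Flipping an edge of the sphere replaces one edge of this graph by another. On the curve, the corresponding deformation turns four lines into two conics. Except for [562]b, at most two flips make the graph a pentagon or a set of disjoint edges, and this forces a CGKK table.

The general tools are not new. Altmann and Sturmfels \cite[\S4]{AS} relate flips to binomial deformations of Stanley--Reisner ideals; see also Altmann and Christophersen \cite[\S4]{AlCh}. B\"ohm and Papadakis \cite{BP} identify stellar subdivisions with specialised Kustin--Miller unprojections. Fausk \cite{Fa} studies Pfaffian Calabi--Yau threefolds through Stanley--Reisner schemes. Our contribution is to find spheres in all ten families and deformations of them that prove the theorem.

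Section \ref{sec:spheres} contains the general argument, and Sections \ref{sec15}--\ref{sec18} supply the data in each degree. Skew-symmetric matrices are displayed by their entries above the diagonal.

\section{Spheres and flips}\label{sec:spheres}

\subsection{Ten monomial ideals}
Let $S=\CC[a,b,c,d,e,f,g,z]$. We identify a squarefree monomial with its set of variables. A squarefree monomial ideal $J$ defines a simplicial complex, whose faces are the squarefree monomials outside $J$. The scheme $V(J)$ is the reduced union of the coordinate subspaces $\PP(\sigma)$ spanned by the facets $\sigma$.

By a \emph{sphere} we mean a complex whose underlying space is a homology $3$-manifold over $\CC$ with the homology of the $3$-sphere. Its facets have four vertices, and each triangle lies in exactly two facets. A $3$-dimensional complex is a sphere if and only if it is not a cone and its Stanley--Reisner ring is Gorenstein \cite[Theorem II.5.1]{St}. This ring then has regularity four.

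Given monomials $u_1,\dots,u_{2k+1}$, let $M(u_1,\dots,u_{2k+1})$ be the skew-symmetric matrix with $u_i$ in position $(i,i+1)$ for $i\le2k$, with $u_{2k+1}$ in position $(1,2k+1)$, and with zeros elsewhere above the diagonal. Its $2k\times 2k$ Pfaffians are the products $\pm u_iu_{i+2}\cdots u_{i+2k-2}$, with indices modulo $2k+1$. We need four of these Pfaffian ideals:
\begin{align*}
M(ad,be,cfg):&\quad I_1=(ad,\ be,\ cfg),\\
M(g,ef,a,d,bc):&\quad I_2=(ag,\ dg,\ abc,\ def,\ bcef),\\
M(de,a,b,c,fg):&\quad I_3=(ac,\ afg,\ bde,\ bfg,\ cde),\\
M(a,b,c,d,e,f,g):&\quad I_4=(ace,\ acf,\ adf,\ bdf,\ bdg,\ beg,\ ceg).
\end{align*}

\begin{lemma}[compare {\cite[\S3]{BP}}]\label{stellar}
Let $I$ be one of $I_1,\dots,I_4$. Let $h\notin I$ be a squarefree monomial in $a,\dots,g$ of degree at least two, and put $\fa=I:h$. Then
\[
J=I+(h)+z\fa
\]
defines a sphere with eight vertices. Moreover $I:\fa=I+(h)$.
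\end{lemma}

\begin{proof}
Each of $a,\dots,g$ divides exactly $k$ of the $2k+1$ generators of $I$. So $I$ lies in no ideal generated by two variables, and its complex $\Delta$ on these seven vertices is not a cone. Hence $I$ is Gorenstein of height three and $\Delta$ is a sphere.

The faces defined by $J$ are the $\sigma\in\Delta$ not containing $h$, together with $\sigma\cup\{z\}$ whenever in addition $\sigma\cup h\in\Delta$. This is the stellar subdivision of $\Delta$ at $h$, which has the same underlying space.

The ideal $\fa$ corresponds to the facets of $\Delta$ containing $h$, so $I:\fa$ corresponds to the other facets. It remains to see that a face $\sigma$ omitting a vertex $v$ of $h$ lies in a facet omitting $v$. Choose any facet $\tau\supseteq\sigma$. If $v\in\tau$, take the other facet through the triangle $\tau\setminus\{v\}$.
\end{proof}

Table \ref{tab:ideals} assigns one such ideal $J$ to each family.

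\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|c|l|l|l|}
\hline
Family & $I$ & $h$ & $\fa=I:h$ & Quadrics in $J$\\ \hline
{[551]a} & $I_1$ & $defg$ & $(a,b,c)$ & $ad,\ be,\ az,\ bz,\ cz$\\
{[562]a} & $I_2$ & $acdf$ & $(b,e,g)$ & $ag,\ dg,\ bz,\ ez,\ gz$\\
{[562]b} & $I_2$ & $bcfg$ & $(a,d,e)$ & $ag,\ dg,\ az,\ dz,\ ez$\\ \hline
{[420]a} & $I_1$ & $dfg$ & $(a,c,be)$ & $ad,\ be,\ az,\ cz$\\
{[430]a} & $I_2$ & $bcf$ & $(a,e,dg)$ & $ag,\ dg,\ az,\ ez$\\
{[441a]a} & $I_3$ & $defg$ & $(a,b,c)$ & $ac,\ az,\ bz,\ cz$\\
{[441b]a} & $I_2$ & $bcg$ & $(a,d,ef)$ & $ag,\ dg,\ az,\ dz$\\ \hline
{[310]a} & $I_3$ & $beg$ & $(d,f,ac)$ & $ac,\ dz,\ fz$\\
{[331]a} & $I_4$ & $defg$ & $(a,b,c)$ & $az,\ bz,\ cz$\\ \hline
{[210]a} & $I_4$ & $bef$ & $(d,g,ac)$ & $dz,\ gz$\\ \hline
\end{tabular}
\caption{The ideals $J=I+(h)+z\fa$.}\label{tab:ideals}
\end{table}

For a squarefree monomial ideal $J$ without linear generators, let $G(J)$ be the graph whose edges are its quadratic generators.

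\begin{lemma}\label{graph}
Suppose that $G=G(J)$ has at most one triangle. Then the Betti numbers $p=b_{12}$, $q=b_{23}$ and $r=b_{34}$ of $S/J$ are as follows:
\begin{itemize}
\item $p$ is the number of edges;
\item $q$ is the number of pairs of adjacent edges minus the number of triangles;
\item $r$ is the number of sets of four vertices on which $G$ contains $K_{1,3}$ or $K_{2,2}$.
\end{itemize}
In particular, each ideal in Table \ref{tab:ideals} has the Betti table named in its row.
\end{lemma}

\begin{proof}
Hochster's formula \cite[Theorem 5.5.1]{BH} gives $b_{i,i+1}=\sum_{|W|=i+1}(\kappa_W-1)$, where $\kappa_W$ is the number of components of the complement of $G$ on the vertex set $W$. A set of three vertices contributes $1$ if it carries two edges of $G$, and $2$ if it carries three. On four vertices the complement is disconnected exactly when $G$ contains $K_{1,3}$ or $K_{2,2}$, and three or more components would force two triangles. The last assertion follows from Lemma \ref{stellar} and these counts, applied to the last column of the table. Only [441a]a has a triangle.
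\end{proof}

\subsection{Flips}
Let $J\subset S$ define a sphere with eight vertices.

\begin{definition}
A flip $m\to n$ is a pair of coprime squarefree quadratic monomials such that $m\in J$ and
\[
J:n=(x_1,\ x_2,\ x_3x_4,\ m),
\]
where $x_1,\dots,x_4$ are the variables not dividing $mn$, in some order.
\end{definition}

Thus $n$ is an edge of the sphere lying in exactly four facets. Each of them consists of $n$, one variable of $m$, and one of $x_3,x_4$.

\begin{proposition}\label{flip}
Let $m_i\to n_i$, for $1\le i\le s$, be flips such that $m_i\ne m_j$ and $\lcm(n_i,n_j)\in J$ for $i\ne j$. Form $J_t$ from the minimal generators of $J$ by replacing each $m_i$ with $m_i-tn_i$. Form the graph $G'$ from $G(J)$ by replacing each $m_i$ with $n_i$. Then for all but finitely many $t$:
\begin{enumerate}
\item[\normalfont(a)] $S/J_t$ has the Hilbert function of $S/J$ and one of the sixteen Betti tables;
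\item[\normalfont(b)] this table is $[p00]$ if $G'$ consists of $p$ disjoint edges, and $[550]$ if $G'$ is a pentagon.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $N$ be the number of facets. No facet contains two of the $n_i$, so $N-4s$ facets $\sigma$ contain none. For these, $\PP(\sigma)\subset V(J_t)$.

Fix one flip $m\to n$, and let $W$ be either $m\cup n\cup\{x_3\}$ or $m\cup n\cup\{x_4\}$. Every subset of $W$ not containing $m$ is a face. Hence $m$ is the only minimal generator of $J$ supported in $W$. No other $n_j$ is supported in $W$: otherwise the nonface $n\cup n_j$ would contain $m$, giving $n_j=m\in J$. So $V(J_t)$ contains the quadric $m=tn$ in $\PP(W)\cong\PP^4$, which is irreducible for $t\ne0$. The $2s$ sets $W$ are distinct. Therefore, for $t\neq0$, the scheme $V(J_t)$ contains a threefold of degree
\[
(N-4s)+2\cdot2s=N.
\]

Now regard $t$ as a variable and divide $S[t]/J_t$ by its $\CC[t]$-torsion. The result is flat over $\CC[t]$. The torsion is a finitely generated ideal, so the fibre is still $S/J_t$ for all but finitely many values of $t$. The fibre at $0$ is $S/J'$ for some $J'\supseteq J$. By flatness $V(J')$ is a subscheme of $V(J)$ of dimension three and degree at least $N$. Since $V(J)$ is a reduced union of $N$ linear $3$-spaces, $V(J')$ contains all of them, and $J'=J$.

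This proves that the Hilbert functions agree. Graded Betti numbers are upper semicontinuous in a flat family of graded rings. So for general $t$ the ring $S/J_t$, which has codimension four, has a resolution of length four ending in $S(-8)$. It is therefore Gorenstein of regularity four.

(b) Let $Q_t$ be the space of quadrics in $J_t$. For $i=2,3$, the Koszul complex gives
\[
b_{i,i+1}(S/J_t)=\dim\ker\Bigl(\textstyle\bigwedge^{i-1}S_1\otimes Q_t\longrightarrow\bigwedge^{i-2}S_1\otimes S_3\Bigr).
\]
This is an upper semicontinuous function of $Q_t$ in the Grassmannian. As $t\to\infty$, the space $Q_t$ tends to the span of the edges of $G'$. By Lemma \ref{graph}, for general $t$ we get $q=r=0$ in the first case and $r=0$ in the second. The only one of the sixteen tables with $p=5$ and $r=0$ is $[550]$.
\end{proof}

\subsection{From threefolds to curves}
Let $\Lambda\cong\PP^5$ be a linear subspace of $\PP^7$ that meets no coordinate line. Such subspaces form a dense open subset of the Grassmannian, and they meet every coordinate subspace in the expected dimension.

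\begin{lemma}\label{cut}
Let $J$ be an ideal in Table \ref{tab:ideals}. Then $C_\Lambda=V(J)\cap\Lambda$ is a stable curve with the Betti table of $J$. Suppose that $J_t$ has generators depending polynomially on $t$, that $J_0=J$, and that for general $t$ it has a CGKK table with the same $p$ as $J$. Then $C_\Lambda$ deforms flatly in $\Lambda$ to a curve with that CGKK table.
\end{lemma}

\begin{proof}
Away from the coordinate lines, $V(J)$ is smooth except along its coordinate planes, where two components cross normally. Hence $C_\Lambda$ is a connected nodal union of lines with four nodes on each, and is stable.

By semicontinuity of fibre dimension, $V(J_t)\cap\Lambda$ is a curve for all $t$ near $0$. The two equations of $\Lambda$ then form a regular sequence on the Cohen--Macaulay ring $S/J_t$, so the curve has the Betti table of $J_t$. This applies to $t=0$ as well. These curves all have the same Hilbert polynomial, so they form a flat family over a neighbourhood of $0$ in $\mathbb A^1$ \cite[Theorem III.9.9]{Ha}.
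\end{proof}

The curves $C_\Lambda$, as $\Lambda$ varies, will be the subfamilies in Theorem \ref{main}. For each row of Table \ref{tab:ideals} it remains to match $J$ with the equations of its family, and to give a deformation $J_t$.

Five of the families share a shape of equations. Take the Pfaffian ideal $I$ of a matrix $M$ and a complete intersection $\fa\supset I$, both of height three, with $I:\fa=I+(h)$. For a linear form $z$ and a form $F$ of degree $\deg h-1$, consider
\begin{equation}\label{ear}
I+(h+zF)+z\fa.
\end{equation}
By Lemma \ref{stellar} our ideals have this shape, with $F=0$. The equality $I:\fa=I+(h)$ survives restriction to $\Lambda$, because $(I:\fa)/I=\operatorname{Hom}(S/\fa,S/I)$ is a canonical module and commutes with reduction by a regular sequence \cite[Proposition 3.3.3]{BH}. For these five families we therefore need only compare $M$ and $\fa$.

\section{Deformations in degree 15}\label{sec15}

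\subsection{Family [551]a}
The equations \cite[\S2.2]{AC} are \eqref{ear}, where $I$ is a $(2,2,3)$ complete intersection and $\fa$ is generated by linear forms. The pair $I_1\subset(a,b,c)$ is of this kind.

Since $J:de=(a,b,fg,cz)$, we have the flip $cz\to de$. The graph $G'$ is the pentagon $ad,de,eb,bz,za$, so Proposition \ref{flip} gives the table $[550]$.

\subsection{Family [562]a}
The equations \cite[\S2.3]{AC} are
\[
x_3y_1,\ x_4y_1,\ x_1y_2,\ x_2y_2,\ y_1y_2,\quad F_1,\ F_2,\quad D_1+y_1H_1,\ D_2+y_2H_2.
\]
Here $F_1,F_2$ are bilinear in $(x_1,x_2)$ and $(x_3,x_4)$ with linear forms as coefficients, and $H_1,H_2$ are cubics. The quartics $D_1$ and $D_2$ are the Jacobian determinants of $(F_1,F_2)$ with respect to $(x_3,x_4)$ and $(x_1,x_2)$, the coefficients being held constant. We obtain $J$ from
\[
(x_1,x_2,x_3,x_4,y_1,y_2)=(a,d,b,e,z,g),\quad F_1=abc,\quad F_2=def,\quad H_1=H_2=0.
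\]

We have $J:ef=(d,z,bc,ag)$, $J:df=(e,g,ac,bz)$ and $def\in J$. The flips $ag\to ef$ and $bz\to df$ give the pentagon $ef,fd,dg,gz,ze$, and hence $[550]$.

\subsection{Family [562]b}\label{glue}
The equations \cite[\S2.4]{AC} are
\begin{equation}\label{twopieces}
x_iy_j\ \ (i,j=0,1),\qquad U\binom{x_0}{x_1},\qquad U'\binom{y_0}{y_1},\qquad H.
\end{equation}
Here $U$ is a $2\times2$ matrix with a linear row and a cubic row, and $U'$ is a $2\times2$ matrix of quadrics. The quartic $H$ is congruent to $\det U$ modulo $(y_0,y_1)$ and to $\det U'$ modulo $(x_0,x_1)$. We obtain $J$ from
\[
(x_0,x_1,y_0,y_1)=(z,g,a,d),\quad U=\diag(e,bcf),\quad U'=\diag(bc,ef),\quad H=bcef.
\]
In this case we replace Proposition \ref{flip} by a Pfaffian calculation, of the kind used in \cite{AC}.

\begin{proposition}
For general $t$, the ideal
\[
J_t=(ag-tef,\ az-t^2fg,\ ez-tg^2,\ dg,\ dz,\ abc,\ def,\ bcef,\ bcfg)
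\]
has Betti table $[550]$, while $J_0=J$.
\end{proposition}

\begin{proof}
For $t\ne0$ the last three generators are redundant, since
\begin{align*}
t\,def&=a\cdot dg-d(ag-tef),\\
t\,bcef&=g\cdot abc-bc(ag-tef),\\
t^2\,bcfg&=z\cdot abc-bc(az-t^2fg).
\end{align*}
Up to nonzero scalars, the five quadrics are the Pfaffians of
\[
\begin{pmatrix}
z&g&0&-tf\\
 &0&tg&0\\
 & &e&d\\
 & & &a
\end{pmatrix}.
\]
As $J_0$ has height four, $J_t$ has height at least four for general $t$. So the Pfaffians generate a Gorenstein ideal of height three, and $abc$ is a nonzerodivisor modulo it. The tensor product of the Pfaffian resolution with the Koszul complex of $abc$ has table $[550]$.
\end{proof}

\section{Deformations in degree 16}\label{sec16}
In each case $G'$ will consist of four disjoint edges, so that Proposition \ref{flip} gives the table $[400]$.

\subsection{Family [420]a}
The equations \cite[\S3.2]{AC} are a quadric $Q$ and the Pfaffians of
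\[
\begin{pmatrix}
x_0&x_1&x_2&0\\
 &q_1&q_2&x_3\\
 & &q_3&x_4\\
 & & &x_5
\end{pmatrix},
\]
with the $x_i$ linear and the $q_i$ quadratic. We obtain $J$ from $x_2=x_4=q_1=q_2=0$ and $(x_0,x_1,x_3,x_5,q_3,Q)=(c,a,d,z,fg,be)$.

We have $J:fg=(c,d,be,az)$. The flip $az\to fg$ gives the edges $ad,be,cz,fg$.

\subsection{Family [430]a}
With $\delta=x_0x_2-x_1^2$, the equations \cite[\S3.3]{AC} are
\begin{gather*}
wy_1,\quad wy_2,\quad x_0y_2-x_1y_1,\quad x_1y_2-x_2y_1,\\
A\delta-Bw,\quad C\delta-Dw,\quad AD-BC+Py_1+Qy_2,
\end{gather*}
where $B,D,P,Q$ are quadratic and $A,C,w,x_i,y_i$ are linear. We obtain $J$ from $x_1=A=D=P=Q=0$ and $(w,x_0,x_2,y_1,y_2,B,C)=(a,d,e,z,g,bc,f)$.

We have $J:ef=(d,z,bc,ag)$, $J:bc=(a,f,dg,ez)$ and $bcef\in J$. The flips $ag\to ef$ and $ez\to bc$ give the edges $az,bc,dg,ef$.

\subsection{Family [441a]a}
The equations \cite[\S3.4]{AC} are \eqref{ear}. The matrix $M$ is $5\times5$, with quadrics in its first row and column and linear forms elsewhere. The ideal $\fa$ is generated by linear forms and contains all entries of two rows other than the first. For $M(de,a,b,c,fg)$ and $\fa=(a,b,c)$, these are rows $3$ and $4$. (In the coordinates and notation of \cite{AC}, we are setting $x_3=d=P=0$ and taking the quadrics $b\pm c$ to be reducible.)

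We have $J:de=(b,c,fg,az)$, $J:fg=(a,b,de,cz)$ and $defg\in J$. The flips $az\to de$ and $cz\to fg$ give the edges $ac,bz,de,fg$.

\subsection{Family [441b]a}
The equations \cite[\S3.5]{AC} are \eqref{twopieces}, where $U$ is now a matrix of quadrics. We obtain $J$ from the substitution of \S\ref{glue}, with $U=\diag(ef,bc)$.

We have $J:ef=(d,z,bc,ag)$, $J:bc=(a,g,ef,dz)$ and $bcef\in J$. The flips $ag\to ef$ and $dz\to bc$ give the edges $az,bc,dg,ef$.

\section{Deformations in degree 17}\label{sec17}
Here $G'$ will consist of three disjoint edges, giving the table $[300]$.

\subsection{Family [310]a}
In \cite[\S4.2]{AC} the matrix $M$ has the same size and degrees as for [441a]a, and its first row lies in an ideal $(x_0,x_1)$ generated by linear forms. One takes $\fa=(x_0,x_1,Q)$, where $Q$ is the quadratic Pfaffian. The equations are the four cubic Pfaffians together with $zx_0$, $zx_1$, $Q+zL$ and $h+zF$, where $L$ is linear. For $L=0$ they generate \eqref{ear}. The matrix $M(de,a,b,c,fg)$ with $\fa=(d,f,ac)$ is of this kind.

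We have $J:bg=(e,f,ac,dz)$. The flip $dz\to bg$ gives the edges $ac,bg,fz$.

\subsection{Family [331]a}
The equations are \eqref{ear}, for the $7\times7$ matrix of linear forms called $M'$ in \cite[\S4.3]{AC}. The ideal $\fa$ is generated by linear forms and contains all entries of two rows. For $M(a,\dots,g)$ and $\fa=(a,b,c)$, these are rows $2$ and $3$.

We have $J:eg=(b,c,df,az)$, $J:df=(a,b,eg,cz)$ and $defg\in J$. The flips $az\to eg$ and $cz\to df$ give the edges $bz,df,eg$.

\section{Deformations in degree 18}\label{sec18}

\subsection{Family [210]a}
The equations are \eqref{ear}, for the $7\times7$ matrix of linear forms called $M'$ in \cite[\S5.2]{AC}. Its upper right $4\times3$ block lies in an ideal $(y_0,y_1)$ generated by linear forms, and $\fa=(y_0,y_1,Q)$, where $Q$ is the Pfaffian of the upper left $4\times4$ block. The matrix $M(a,\dots,g)$ with $\fa=(d,g,ac)$ is of this kind.

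We have $J:be=(f,g,ac,dz)$. The flip $dz\to be$ gives the disjoint edges $be,gz$, and hence the table $[200]$.

\medskip
For every row of Table \ref{tab:ideals}, the curves $C_\Lambda$ therefore have the equations and the Betti table of the named family, and Lemma \ref{cut} deforms them to the CGKK table listed in Table \ref{tab:families}. This proves Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{Ab} P.~Ablett, \emph{Halfcanonical Gorenstein curves of codimension four}, arXiv:2112.03400.

\bibitem{AC} P.~Ablett and S.~Coughlan, \emph{Deformations of half-canonical Gorenstein curves in codimension four}, arXiv:2211.00487.

\bibitem{AlCh} K.~Altmann and J.~A.~Christophersen, \emph{Deforming Stanley--Reisner schemes}, Math. Ann. \textbf{348} (2010), arXiv:0901.2502.

\bibitem{AS} K.~Altmann and B.~Sturmfels, \emph{The graph of monomial ideals}, J. Pure Appl. Algebra \textbf{201} (2005), arXiv:math/0209152.

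\bibitem{BP} J.~B\"ohm and S.~A.~Papadakis, \emph{Stellar subdivisions and Stanley--Reisner rings of Gorenstein complexes}, arXiv:0912.2151.

\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{BE} D.~A.~Buchsbaum and D.~Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3}, Amer. J. Math. \textbf{99} (1977), 447--485.

\bibitem{CGKK} S.~Coughlan, \L.~Go\l{}\c{e}biowski, G.~Kapustka and M.~Kapustka, \emph{Arithmetically Gorenstein Calabi--Yau threefolds in $\PP^7$}, arXiv:1609.01195.

\bibitem{Fa} I.~Fausk, \emph{Pfaffian Calabi--Yau threefolds, Stanley--Reisner schemes and mirror symmetry}, arXiv:1205.4871.

\bibitem{Ha} R.~Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem{KKRSSY} G.~Kapustka, M.~Kapustka, K.~Ranestad, H.~Schenck, M.~Stillman and B.~Yuan, \emph{Quaternary quartic forms and Gorenstein rings}, arXiv:2111.05817.

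\bibitem{SSY} H.~Schenck, M.~Stillman and B.~Yuan, \emph{Calabi--Yau threefolds in $\PP^n$ and Gorenstein rings}, Adv. Theor. Math. Phys. \textbf{26} (2022), arXiv:2011.10871.

\bibitem{St} R.~P.~Stanley, \emph{Combinatorics and commutative algebra}, second edition, Birkh\"auser, 1996.

\end{thebibliography}

\end{document}
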